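\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\epsilon}
\newcommand{\hb}{\hat{b}}
\newcommand{\tJ}{\tilde{J}}

\title{A short proof of the product formula for the relativistic conical function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The relativistic conical function diagonalizes the reduced 2-particle Hamiltonians of the hyperbolic relativistic Calogero-Moser system. We give a short proof of the product formula that Halln\"as and Ruijsenaars found for it. Two one-dimensional beta integrals yield an equality of two $L^2$-norms. The Fourier transform of this equality in one parameter, together with the evident symmetry of the kernel, gives the formula for all couplings at once. No property of the conical function is used beyond its defining integral. Proofs of the beta integrals are included.
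\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a simple proof of the main result of Halln\"as and Ruijsenaars in~\cite{HR18}, a product formula for the relativistic conical function of~\cite{R11}.

To state it, fix $a_+,a_->0$ and put
\begin{equation}
\alpha\equiv 2\pi/a_+a_-,\qquad a\equiv(a_++a_-)/2.
\end{equation}
Let $G(z)\equiv G(a_+,a_-;z)$ be the hyperbolic gamma function, cf.~Appendix~A. We abbreviate $f(x+y)f(x-y)$ to $f(x\pm y)$. For $b\in(0,2a)$ and $x,v\in\R$, the relativistic conical function equals, up to an explicit $x$-independent factor,
\begin{equation}\label{J}
J(b;x,v)\equiv\int_\R dt\,k(b;t\pm x/2)\,e^{i\alpha tv},\qquad
k(b;t)\equiv\frac{G(t-ib/2)}{G(t+ib/2)}.
\end{equation}
With the weight function and kernel function
\begin{align}
w(b;z)&\equiv\prod_{\de=+,-}\frac{G(\de z+ia)}{G(\de z+ia-ib)},\label{w}\\
\cK(b;x,y,z)&\equiv\prod_{\de_1,\de_2,\de_3=+,-}G\big((\de_1x+\de_2y+\de_3z-ib)/2\big),\label{K}
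\end{align}
Theorem~2.4 of~\cite{HR18} asserts that for all $b\in(0,2a)$ and $x,y,v\in\R$,
\begin{equation}\label{prod}
J(b;x,v)J(b;y,v)=\frac12\int_0^\infty dz\,w(b;z)J(b;z,v)\cK(b;x,y,z).
\end{equation}

Several derivations of \eqref{prod} are known. In~\cite{HR18}, kernel identities and contour shifts show that the right-hand side obeys the same difference equations as~$J$. A uniqueness theorem from~\cite{R11}, valid for a dense set of couplings, then gives \eqref{prod} up to a factor. This factor is found by an asymptotic analysis that relies on the theory of the relativistic hypergeometric function in~\cite{R99,R03II}.

After a Fourier transformation in~$y$, the formula becomes the eigenvalue equation of a 2-particle Baxter operator. Belousov, Derkachov, Kharchev and Khoroshkin proved this equation for any number of particles~\cite{BDKK2}. They degenerate the commutativity of the Baxter operators, which they establish in~\cite{BDKK1} by residue expansions and hypergeometric identities. (See~\cite{RR25} for commutativity in the elliptic case.) In~\cite{BDKK4} they treat a second family of Baxter operators and the reflection $b\to2a-b$, through successive degenerations of an elliptic integral transformation of Rains. More recently, Apresyan and Sarkissian~\cite{AS26} obtained \eqref{prod} as a singular limit of the genus one Moore-Seiberg identity of Liouville theory.

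Our proof occupies Section~2 and has three steps. In Proposition~\ref{norm} we evaluate a double integral in two ways, and so equate two $L^2$-norms. In Lemma~\ref{mixed} we choose the parameters so that one of the norms is a convolution, and take Fourier transforms. This yields \eqref{prod} with two of the three $J$-functions replaced by a function~$\tJ$ built from the coupling $2a-b$. Finally, the symmetry of $\cK$ in $x$ and~$y$ forces $\tJ$ to be proportional to~$J$. The factor cancels and need never be computed, which gives Theorem~\ref{main}. Thus no difference equations, asymptotics or special values of $J$ enter, and there is no degeneration or continuation in~$b$. The dual product formula of~\cite{HR18} follows as Theorem~\ref{dual}. The applications and nonrelativistic limits that are deduced from these two formulas in~\cite{HR18} are not revisited here.

The individual identities have antecedents. Proposition~\ref{norm} is a case of the relation between hyperbolic Euler and Barnes integrals due to van de Bult, Rains and Stokman \cite[Section~4]{BRS07}. We prove it by their double integral argument, which is of a type going back to Bailey \cite[Chapter~VI]{Bai35}. The closest earlier work is~\cite{BDKK4}. Up to $b\to2a-b$ and a Fourier transformation in~$y$, our identities \eqref{conv} and \eqref{mix} are the 2-particle cases of Theorems~2 and~4 there. The proportionality of $\tJ$ and $J$ is also known \cite{R03II,R11,BDKK4}. Our contribution is the direct route: \eqref{conv} is a mere specialization of the norm identity, and it implies both the proportionality and \eqref{prod} with no further input.

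Appendix~A lists the standard properties of $G$ that we use. The two beta integrals are known, but we prove them in Appendix~B. Hence the proof of \eqref{prod} depends on nothing beyond Appendix~A.

\section{Proof of the product formulas}

By the scale invariance of $G$, both sides of \eqref{prod} are homogeneous of degree two in $(a_+,a_-,b,x,y,v)$, and the same applies to \eqref{prod2} below. We therefore assume from now on that
\begin{equation}
a_+a_-=1,\qquad \alpha=2\pi.
\end{equation}
It is convenient to work with
\begin{equation}
S(z)\equiv G(iz-ia),\qquad \hb\equiv 2a-b.
\end{equation}
By Appendix~A, the function $S$ has no poles for $\re z>0$ and no zeros for $\re z<2a$. It satisfies
\begin{equation}\label{Srefl}
S(z)S(2a-z)=1,\qquad \overline{S(z)}=S(\bar z),
\end{equation}
so that $|S(z)|=1$ for $\re z=a$. Moreover,
\begin{equation}\label{Sas}
|S(\xi+i\eta)|=e^{\pi(\xi-a)|\eta|}\big(1+o(1)\big),\qquad |\eta|\to\infty,
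\end{equation}
uniformly for $\xi$ in compact subsets of $\R$, and
\begin{equation}\label{De}
\De(z)\equiv 1/S(\pm iz)=4\sinh(\pi z/a_+)\sinh(\pi z/a_-).
\end{equation}
For real arguments, the functions in \eqref{J}--\eqref{K} now read
\begin{gather}
k(b;t)=|S(\hb/2+it)|^2,\qquad w(b;z)=\De(z)/S(\hb\pm iz),\label{kw}\\
\cK(b;x,y,z)=k\big(b;(x+y\pm z)/2\big)\,k\big(b;(x-y\pm z)/2\big).\label{Kk}
\end{gather}
In particular, $k(b;t)$ is even, positive and $O(e^{-\pi b|t|})$.

We need two beta integrals, both proved in Appendix~B. The first is the hyperbolic Saalsch\"utz integral \cite{Kas01,BRS07},
\begin{equation}\label{Sa}
\int_\R ds\prod_{j=1}^3S(p_j-is)S(q_j+is)=\prod_{j,l=1}^3S(p_j+q_l),
\end{equation}
valid when the six parameters have positive real parts and sum $2a$. The second is the hyperbolic Askey-Wilson integral \cite{R03III,Sto05},
\begin{equation}\label{AW}
\int_0^\infty du\,\De(2u)\prod_{j=1}^4S(t_j\pm iu)=\frac{1}{S(T)}\prod_{1\le j<l\le4}S(t_j+t_l),
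\end{equation}
valid when the four parameters have positive real parts and their sum $T$ satisfies $\re T<2a$.

Let $p\in\C^3$ and $P\equiv p_1+p_2+p_3$. As we shall see, the beta integrals transform the functions
\begin{equation}
\phi_p(u)\equiv\prod_{j=1}^3S(p_j\pm iu),\qquad
\psi_p(\sigma)\equiv\frac{\prod_{j=1}^3S(p_j+\sigma)}{S(P+\sigma)}\prod_{1\le j<l\le3}S(p_j+p_l)
\end{equation}
into each other by means of one and the same kernel. This leads to a Parseval identity.

\begin{proposition}\label{norm}
Let $\re p_j>0$ for $j=1,2,3$, and let $\re P<2a$. Then
\begin{equation}\label{Pars}
\int_0^\infty du\,\De(2u)\,|\phi_p(u)|^2=\int_\R ds\,|\psi_p(-is)|^2.
\end{equation}
\end{proposition}

\begin{proof}
Choose $\ep>0$ smaller than each of the four numbers $\re p_j$ and $2a-\re P$. (Hence $\ep<a/2$.) Write $\sigma=\ep+is$ with $s\in\R$. We apply \eqref{Sa} with $p_j$ replaced by $p_j-\ep$ and $q=(\ep+iu,\,\ep-iu,\,\ep+2a-P)$, and we apply \eqref{AW} with $t=(\bar p_1,\bar p_2,\bar p_3,\sigma)$. By \eqref{Srefl}, the results are
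\begin{align}
\int_\R ds\,S(\sigma\pm iu)\,\psi_p(-\sigma)&=\phi_p(u),\\
\int_0^\infty du\,\De(2u)\,S(\sigma\pm iu)\,\phi_{\bar p}(u)&=\psi_{\bar p}(\sigma).
\end{align}
Integrating $\De(2u)\phi_{\bar p}(u)S(\sigma\pm iu)\psi_p(-\sigma)$ over $u$ and $s$ in the two possible orders, we get
\begin{equation}\label{two}
\int_0^\infty du\,\De(2u)\,\phi_p(u)\phi_{\bar p}(u)=\int_\R ds\,\psi_p(-\sigma)\psi_{\bar p}(\sigma).
\end{equation}

To justify the interchange, note that $\psi_p$ and $\psi_{\bar p}$ are holomorphic on the strip $|\re z|\le\ep$. For $u\ge0$, $s\in\R$ and $|\xi|\le\ep$, the asymptotics \eqref{Sas} gives
\begin{gather*}
|\psi_p(\xi+is)|+|\psi_{\bar p}(\xi+is)|\le Ce^{-2\pi(a-\ep)|s|},\\
|S(\sigma\pm iu)|\le Ce^{-2\pi(a-\ep)u},\qquad
|\De(2u)\phi_{\bar p}(u)|\le Ce^{2\pi(\re P-a)u},
\end{gather*}
where we used $|s+u|+|s-u|\ge2u$. Since $\re P+\ep<2a$, Fubini's theorem applies. The first bound also allows us to shift the contour in \eqref{two} to $\sigma=is$. By the conjugacy relation in \eqref{Srefl}, this yields \eqref{Pars}.
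\end{proof}

Next, we obtain a version of the product formula that involves the function
\begin{equation}\label{tJ}
\tJ(b;x,v)\equiv S(\hb\pm ix)\,J(\hb;x,v).
\end{equation}

\begin{lemma}\label{mixed}
For $b\in(0,2a)$ and $x,y,v\in\R$,
\begin{equation}\label{mix}
\tJ(b;x,v)J(b;y,v)=\frac12\int_0^\infty dz\,w(b;z)\tJ(b;z,v)\cK(b;x,y,z),
\end{equation}
and the integral converges absolutely.
\end{lemma}

\begin{proof}
For $t\in\R$ we take
\begin{equation}
p_1=\frac{\hb+i(x+y)}2,\qquad p_2=\frac{\hb+i(x-y)}2,\qquad p_3=\frac b2+it.
\end{equation}
Then $P=2a-b/2+i(x+t)$, so Proposition~\ref{norm} applies. From \eqref{kw} and \eqref{Kk} we read off
\[
|\phi_p(z/2)|^2=\cK(b;x,y,z)\,k(\hb;t\pm z/2).
\]
As for $\psi_p$, we have $p_1+p_2=\hb+ix$, while $p_1+p_3$ and $p_2+p_3$ have real part~$a$ and so contribute factors of modulus one. Writing $1/S(P+\sigma)=S(2a-P-\sigma)$ and putting $\sigma=-i(s+x/2)$, we find that the four remaining $S$-factors have the arguments
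\[
\frac{\hb}2-i\Big(s-\frac y2\Big),\quad \frac{\hb}2-i\Big(s+\frac y2\Big),\quad
\frac b2+i\Big(t-s-\frac x2\Big),\quad \frac b2-i\Big(t-s+\frac x2\Big).
\]
Hence \eqref{Pars}, with $u=z/2$ and $s$ shifted by $x/2$, becomes
\begin{multline}\label{conv}
\frac12\int_0^\infty dz\,\De(z)\,\cK(b;x,y,z)\,k(\hb;t\pm z/2)\\
=S(\hb\pm ix)\int_\R ds\,k(\hb;t-s\pm x/2)\,k(b;s\pm y/2).
\end{multline}

As a function of $t$, the right-hand side is a convolution of two integrable functions. By \eqref{J}, its integral against $e^{i\alpha tv}$ equals $\tJ(b;x,v)J(b;y,v)$. The integrand on the left is nonnegative, so by Tonelli's theorem it is integrable in $(z,t)$. We may therefore integrate it against $e^{i\alpha tv}$ over $t$ first. Since $\De(z)J(\hb;z,v)=w(b;z)\tJ(b;z,v)$ by \eqref{kw}, we obtain \eqref{mix}.
\end{proof}

It remains to remove the tildes, and the lemma itself supplies the means.

\begin{theorem}\label{main}
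For all $b\in(0,2a)$ and $x,y,v\in\R$,
\[
J(b;x,v)J(b;y,v)=\frac12\int_0^\infty dz\,w(b;z)J(b;z,v)\cK(b;x,y,z),
\]
and the integral converges absolutely.
\end{theorem}

\begin{proof}
We suppress $b$. The right-hand side of \eqref{mix} is symmetric in $x$ and~$y$, so the left-hand side is too. In particular,
\begin{equation}\label{prop}
J(0,v)\,\tJ(z,v)=\tJ(0,v)\,J(z,v),\qquad z,v\in\R.
\end{equation}
Multiply \eqref{mix} by $J(0,v)$ and use \eqref{prop} on both sides. Cancelling $\tJ(0,v)$, we obtain the theorem for every $v$ with $\tJ(0,v)\ne0$.

Now $\tJ(0,v)$ is the Fourier transform of a positive function with exponential decay. It is thus real-analytic in $v$ and positive at $v=0$, so its zeros are isolated. The theorem holds at $v=0$, and $|J(z,v)|\le J(z,0)$ by \eqref{J}. Hence the integral converges absolutely for all real $v$, and by dominated convergence both sides are continuous in~$v$. The equality therefore extends to the isolated zeros.
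\end{proof}

For completeness we also record the dual formula, Theorem~2.5 of~\cite{HR18}. It is deduced from the first one in the same way as there.

\begin{theorem}\label{dual}
For all $b\in(0,2a)$ and $x,t,u\in\R$,
\begin{equation}\label{prod2}
J(b;x,t)J(b;x,u)=\frac12G(ia-ib)^2\int_0^\infty dv\,w(\hb;v)J(b;x,v)\cK(\hb;t,u,v).
\end{equation}
\end{theorem}

\begin{proof}
The integral \eqref{J} is the $L^2(\R,ds)$ inner product of $k(b;s+x/2)e^{i\pi sv}$ and $k(b;s-x/2)e^{-i\pi sv}$. Plancherel's theorem and \eqref{Four} therefore give the known duality
\[
J(b;x,v)=G(ia-ib)^2J(\hb;v,x).
\]
Now apply Theorem~\ref{main} to $J(\hb;t,x)J(\hb;u,x)$ and multiply by $G(ia-ib)^4$.
\end{proof}

\appendix

\section{The hyperbolic gamma function}

The following facts can be found in \cite[Section~III~A]{R97} and \cite[Appendix~A]{R99}. For $|{\rm Im}\,z|<a$ one defines
\begin{equation}
G(a_+,a_-;z)=\exp\left(i\int_0^\infty\frac{dy}{y}\Big(\frac{\sin2yz}{2\sinh(a_+y)\sinh(a_-y)}-\frac{z}{a_+a_-y}\Big)\right).
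\end{equation}
This is symmetric in $a_+,a_-$ and invariant under a common positive scaling of $a_+,a_-,z$. It satisfies $G(0)=1$, $G(z)G(-z)=1$ and $\overline{G(z)}=G(-\bar z)$, whence \eqref{Srefl}. It continues meromorphically to $\C$, with
\begin{equation}\label{Gdiff}
G(z+ia_\de/2)=2\cosh(\pi z/a_{-\de})\,G(z-ia_\de/2),\qquad \de=+,-.
\end{equation}
Its zeros are the points $i(a+ma_++na_-)$ with integers $m,n\ge0$, and its poles are their negatives. Furthermore, for a real constant $\chi$ depending on $a_+/a_-$,
\begin{equation}
G(z)=\exp\big(-i\de(\chi+\alpha z^2/4)\big)\big(1+o(1)\big),\qquad \de\,\re z\to\infty,\quad \de=+,-,
\end{equation}
uniformly for $(a_+,a_-,{\rm Im}\,z)$ in compact subsets of $(0,\infty)^2\times\R$.

Let again $a_+a_-=1$. Then the last formula gives \eqref{Sas}, and \eqref{Gdiff} becomes
\begin{equation}\label{Sdiff}
S(z+a_\de)=2\sin(\pi z/a_{-\de})\,S(z),\qquad \de=+,-.
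\end{equation}
Applying \eqref{Sdiff} twice to $1/S(iz)=S(a_++a_--iz)$ yields \eqref{De}. Since $S$ is positive on $(0,2a)$, it follows from \eqref{De} that
\begin{equation}\label{Sres}
\lim_{z\to0}2\pi zS(z)=1.
\end{equation}

Only Theorem~\ref{dual} requires one more fact, namely the following case of the Fourier transform formula in \cite[Proposition~C.1]{R11}:
\begin{equation}\label{Four}
\int_\R dt\,k(b;t)e^{2\pi itv}=G(ia-ib)\,k(\hb;v),\qquad b\in(0,2a),\quad v\in\R.
\end{equation}

\section{The two beta integrals}

Here we prove \eqref{Sa} and \eqref{AW} by the standard method of difference equations in the parameters, as used by Askey~\cite{Ask83} and, with two periods, by Spiridonov~\cite{Spi07}.

In both cases the parameter domain is convex. By \eqref{Sas} the integrand decays exponentially, locally uniformly in the parameters and in $a_+=1/a_-$. The right-hand side has neither zeros nor poles in the domain. Hence the quotient $R$ of the left-hand side by the right-hand side is holomorphic in the parameters and jointly continuous in them and~$a_+$. In proving $R=1$ we may thus assume that $a_+/a_-$ is irrational. We write
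\[
[z]\equiv2\sin(\pi z/a_-),\qquad\text{so that}\qquad S(z+a_+)=[z]S(z),
\]
and use two observations.

\begin{itemize}
\item[(i)] Let $f$ be holomorphic in a vertical strip of width greater than $\max(a_+,a_-)$. If $f(z+a_\de)=f(z)$ for $\de=+,-$ whenever both points lie in the strip, then $f$ is constant. Indeed, $f$ extends to an entire function with two incommensurate real periods.
\item[(ii)] By \eqref{Sres}, the function $S(\ep\pm is)/S(2\ep)$ is the Poisson kernel $\ep/\pi(\ep^2+s^2)$ times a function that is continuous for $(\ep,s)\in[0,a/2]\times\R$ and equals $1$ at the origin.
\end{itemize}
When we use (ii) below, the entire factor multiplying the Poisson kernel in the integrand is continuous and, by \eqref{Sas}, uniformly bounded for small $\ep\ge0$. So the integral converges as $\ep\downarrow0$ to the value of that factor at $\ep=s=0$.

\begin{proof}[Proof of \eqref{Sa}]
Put $\rho(z)\equiv\prod_jS(p_j-z)S(q_j+z)$ and $I\equiv\int_\R ds\,\rho(is)$. Suppose first that the six parameters have positive real parts and sum $a_-$. Then
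\[
h(z)\equiv\prod_{j=1}^3S(p_j+a_+-z)S(q_j+z)
\]
is holomorphic and decays exponentially in the strip $0\le\re z\le a_+$. Thus $h(z)-h(z+a_+)$ has integral zero over $i\R$. This difference equals $\rho(z)$ times
\begin{multline*}
\prod_{j=1}^3[p_j-z]-\prod_{j=1}^3[q_j+z]\\
=[p_2+q_1][p_3+q_1][p_1-z]-[p_1+q_2][p_1+q_3][q_1+z].
\end{multline*}
To check this identity, note that the terms in $e^{3i\pi z/a_-}$ and $e^{-3i\pi z/a_-}$ on the left cancel, because the parameters sum to $a_-$. Both sides are then linear combinations of $e^{i\pi z/a_-}$ and $e^{-i\pi z/a_-}$. They agree at $z=p_1$ and $z=-q_1$, which suffices since $[p_1+q_1]\ne0$. We conclude that
\[
[p_2+q_1][p_3+q_1]\,I\big|_{p_1\to p_1+a_+}=[p_1+q_2][p_1+q_3]\,I\big|_{q_1\to q_1+a_+}.
\]

The right-hand side of \eqref{Sa} obeys the same relation, whose coefficients are nonzero. Hence, within the domain of \eqref{Sa}, the quotient $R$ is invariant under $(p_1,q_1)\to(p_1+a_\de,q_1-a_\de)$ for $\de=+$, and likewise for $\de=-$. When the other four parameters are small, (i) shows that $(\partial_{p_1}-\partial_{q_1})R=0$. By analyticity and symmetry, $(\partial_{p_j}-\partial_{q_l})R=0$ on the whole domain for all $j,l$. These directions span the parameter hyperplane, so $R$ is constant.

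Finally, take $p_1=q_1=\ep$ and let the other four parameters equal $(a-\ep)/2$. Divide \eqref{Sa} by $S(2\ep)$ and let $\ep\downarrow0$. By (ii) and $S(a)=1$, both sides tend to $S(a/2)^4\ne0$. Therefore $R=1$.
\end{proof}

\begin{proof}[Proof of \eqref{AW}]
Now put $\rho(z)\equiv\prod_jS(t_j\pm z)/S(\pm2z)$ and $I\equiv\int_0^\infty du\,\rho(iu)$. Suppose first that $\re T<a_-$. Then
\[
h(z)\equiv2\sin(2\pi z/a_+)\prod_{j=1}^4S(t_j+z)S(t_j+a_+-z)
\]
is holomorphic and $O(e^{-2\pi(a_--\re T)|{\rm Im}\,z|})$ in the strip $0\le\re z\le a_+$, and $h(a_+-z)=-h(z)$. Shifting the contour to $\re z=a_+/2$, we see that $h$ has integral zero over $i\R$. By \eqref{De} and \eqref{Sdiff}, the sum $h(z)+h(-z)$ equals $\rho(z)$ times
\[
\frac{\prod_{j=1}^4[t_j+z]-\prod_{j=1}^4[t_j-z]}{[2z]}
=\prod_{j=2}^4[t_1+t_j]-[T][t_1+z][t_1-z].
\]
Indeed, both sides are affine functions of $2\cos(2\pi z/a_-)$ with slope $-[T]$, and they agree at $z=t_1$. It follows that
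\[
[T]\,I\big|_{t_1\to t_1+a_+}=I\prod_{j=2}^4[t_1+t_j].
\]

The right-hand side of \eqref{AW} obeys the same relation, again with nonzero coefficients. Hence, within the domain of \eqref{AW}, the quotient $R$ is invariant under $t_1\to t_1+a_+$, and likewise under $t_1\to t_1+a_-$. When $t_2,t_3,t_4$ are small, (i) shows that $\partial_{t_1}R=0$. By analyticity and symmetry, $R$ is constant.

Finally, take $t_1=\ep+i$, $t_2=\ep-i$ and $t_3=t_4=a/2$, so that
\[
S(t_1\pm iu)S(t_2\pm iu)=S\big(\ep\pm i(u-1)\big)\,S\big(\ep\pm i(u+1)\big).
\]
Divide \eqref{AW} by $S(2\ep)$ and let $\ep\downarrow0$. By (ii) with $s=u-1$, and since $\De(2)S(\pm2i)=1$, both sides tend to $S(a/2\pm i)^2\ne0$. Therefore $R=1$.
\end{proof}

\begin{thebibliography}{BDKK4}
\addcontentsline{toc}{section}{References}

\bibitem[AS26]{AS26} E.~Apresyan and G.~Sarkissian, \emph{On relation of the genus one Moore-Seiberg identity to the Baxter Q-operator in the hyperbolic Ruijsenaars model}, arXiv:2603.24123.

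\bibitem[Ask83]{Ask83} R.~Askey, \emph{An elementary evaluation of a beta type integral}, Indian J.~Pure Appl.~Math. {\bf 14} (1983), 892--895.

\bibitem[Bai35]{Bai35} W.~N.~Bailey, \emph{Generalized hypergeometric series}, Cambridge University Press, 1935.

\bibitem[BDKK1]{BDKK1} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system I. Commutativity of Q-operators}, Ann.~Henri Poincar\'e {\bf 25} (2024), 3207--3258.

\bibitem[BDKK2]{BDKK2} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system II. Bispectral wave functions}, Ann.~Henri Poincar\'e {\bf 25} (2024), 3259--3296.

\bibitem[BDKK4]{BDKK4} N.~Belousov, S.~Derkachov, S.~Kharchev and S.~Khoroshkin, \emph{Baxter operators in Ruijsenaars hyperbolic system IV. Coupling constant reflection symmetry}, Commun.~Math.~Phys. {\bf 405} (2024), arXiv:2308.07619.

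\bibitem[BRS07]{BRS07} F.~J.~van de Bult, E.~M.~Rains and J.~V.~Stokman, \emph{Properties of generalized univariate hypergeometric functions}, Commun.~Math.~Phys. {\bf 275} (2007), 37--95.

\bibitem[HR18]{HR18} M.~Halln\"as and S.~Ruijsenaars, \emph{Product formulas for the relativistic and nonrelativistic conical functions}, Adv.~Stud.~Pure Math. {\bf 76} (2018), 195--245, arXiv:1508.07191.

\bibitem[Kas01]{Kas01} R.~Kashaev, \emph{The quantum dilogarithm and Dehn twists in quantum Teichm\"uller theory}, in: Integrable structures of exactly solvable two-dimensional models of quantum field theory, Kluwer, Dordrecht, 2001, pp.~211--221.

\bibitem[RR25]{RR25} E.~Rains and H.~Rosengren, \emph{Q-operators for the Ruijsenaars model}, arXiv:2503.18057.

\bibitem[R97]{R97} S.~N.~M.~Ruijsenaars, \emph{First-order analytic difference equations and integrable quantum systems}, J.~Math.~Phys. {\bf 38} (1997), 1069--1146.

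\bibitem[R99]{R99} S.~N.~M.~Ruijsenaars, \emph{A generalized hypergeometric function satisfying four analytic difference equations of Askey-Wilson type}, Commun.~Math.~Phys. {\bf 206} (1999), 639--690.

\bibitem[R03II]{R03II} S.~N.~M.~Ruijsenaars, \emph{A generalized hypergeometric function II. Asymptotics and $D_4$ symmetry}, Commun.~Math.~Phys. {\bf 243} (2003), 389--412.

\bibitem[R03III]{R03III} S.~N.~M.~Ruijsenaars, \emph{A generalized hypergeometric function III. Associated Hilbert space transform}, Commun.~Math.~Phys. {\bf 243} (2003), 413--448.

\bibitem[R11]{R11} S.~N.~M.~Ruijsenaars, \emph{A relativistic conical function and its Whittaker limits}, SIGMA {\bf 7} (2011), 101, 54 pages.

\bibitem[Spi07]{Spi07} V.~P.~Spiridonov, \emph{Short proofs of the elliptic beta integrals}, Ramanujan J. {\bf 13} (2007), 265--283.

\bibitem[Sto05]{Sto05} J.~V.~Stokman, \emph{Hyperbolic beta integrals}, Adv.~Math. {\bf 190} (2005), 119--160.

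\end{thebibliography}

\end{document}
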